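# Supersingular curves of almost every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is a long-standing question whether there is a supersingular curve of every genus in every characteristic. We prove that for every prime $p\equiv3\pmod 4$, $p>3$, the genera of supersingular curves over $\mathbb F_p$ have density one. For every other odd prime they have positive lower density, at least $1-\frac1{2p}$ when $p\equiv 1\pmod 4$. We also prove that, as $g\to\infty$ through a set of density one, the density of characteristics in which a supersingular curve of genus $g$ exists tends to one.

## 1. Introduction

Curves are smooth, projective and geometrically connected. A curve is *supersingular* if all Newton slopes of its Jacobian are $1/2$.

Van der Geer and van der Vlugt [GV] constructed supersingular curves of every genus in characteristic 2. Scholten and Zhu [SZ1, SZ2] showed that these cannot always be chosen hyperelliptic, and classified the hyperelliptic ones of genus at most 8. The basic question behind this work is open in every odd characteristic [P2, Question 4.23]:

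> Given $p$ and $g$, is there a supersingular curve of genus $g$ in characteristic $p$?

### Previous results

The answer is yes for $g\le4$. The last of these cases is due to Kudo, Harashita and Senda [KHS].

*Fixed odd $p$.* Fibre products of Artin–Schreier curves give the genera whose base-$p$ digits are $0$ or $(p-1)/2$ [GV]. Karemaker and Pries obtained a related set [P1, Corollary 2.6]. These sets have $O(X^{\log2/\log p})$ elements up to $X$.

Quotients of Fermat curves give more genera, and were studied by Yui, Aoki, Re and Schmidt (see [A, BP, G, S]). For example, $y^2=x^{2g+1}+1$ is supersingular if $2g+1$ divides some $p^h+1$. By [M] this gives $\asymp X/(\log X)^{2/3}$ genera up to $X$. To my knowledge, there was no odd $p$ for which a positive proportion of genera was known to occur.

*Fixed $g$.* Let $\delta_g$ be the natural density of primes $p$ for which some abelian cover of $\mathbb P^1_{\overline{\mathbb F}_p}$, branched at three points, is supersingular of genus $g$. Booher and Pries [BP] computed $\delta_g$ for $5\le g\le10$. Schmidt [S, §1.2] proved that $\limsup\delta_g>0.9999$, and that $\limsup\delta_g=1$ under Dickson's prime tuples conjecture.

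### New results

Let $p$ be an odd prime. Call $g\ge 1$ *$p$-admissible* unless

* $p\equiv1\pmod4$ and $g$ is an odd multiple of $p$, or
* $p=3$ and $3\nmid g$.

**Theorem A.** *For every odd prime $p$ there is $\eta>0$ such that all but $O_p(X/(\log X)^\eta)$ of the $p$-admissible integers $g\le X$ are genera of supersingular curves over $\mathbb F_p$. In particular, the set of genera of supersingular curves over $\mathbb F_p$ has*

* *density $1$, if $p\equiv3\pmod4$ and $p>3$;*
* *lower density at least $1-\frac1{2p}$, if $p\equiv1\pmod4$;*
* *lower density at least $\frac13$, if $p=3$.*

**Theorem B.** *There is an absolute constant $\eta>0$ such that*
$$\sum_{g\le X}(1-\delta_g)\ll \frac{X}{(\log X)^{\eta}}.$$
*Hence $\delta_g\to1$ along a set of integers of density one.*

Both theorems are unconditional. They do not settle the question for every pair $(p,g)$. The classes excluded from Theorem A come from a quadratic reciprocity obstruction to our construction (§7), and we make no claim about them.

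### Method

The curves belong to a known family of Fermat quotients. They have genus $n(d-1)/2$, where $d$ divides some $p^h+1$ and $n$ satisfies a condition on multiplicative orders. The new work is to show that almost every admissible $g$ can be written in this form.

We take $d$ to be a product of large primes from a set of density $5/16$. Such integers have density about $(\log X)^{-11/16}$, while a typical $g\le X$ has about $(\log X)^{\log2}$ divisors. The proof depends on the narrow inequality
$$\log 2=0.6931\ldots>0.6875=11/16 .$$
The threshold $\log2$ is familiar from the theory of Behrend sequences [HT].

## 2. The curves

The following curves are instances of Aoki's family of type $(1,-p^i,p^i-1)$ [A]. See [S, §1.2] for cases with $d$ prime. We include a short proof.

**Lemma 1.** *Let $d>1$ be an odd divisor of $p^h+1$, with $h\ge1$. Let $q>1$ be a power of $p$ with $\gcd(d,q-1)=1$, and write $q-1=mn$. Choose $b>0$ with $bm\equiv1\pmod d$. Then the curve over $\mathbb F_p$ given by*
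$$C:\quad y^d=x^b(x^n-1)$$
*is supersingular of genus $n(d-1)/2$. Over $\overline{\mathbb F}_p$ it is a cyclic cover of $\mathbb P^1$ branched at three points.*

*Proof.* Both $b$ and $b+n$ are prime to $d$, since $m(b+n)\equiv q\pmod d$. So the tame cover $x:C\to\mathbb P^1$ is totally ramified at $0$, $\infty$ and the $n$-th roots of unity, and is unramified elsewhere. Thus $2g-2=-2d+(n+2)(d-1)$, which gives the genus. The group $\mu_{nd}$ acts faithfully by $(x,y)\mapsto(\zeta^dx,\zeta^by)$. The quotient map is $x^n$, and it is branched at $0,1,\infty$.

The curve $Y:z^d=t^q-t$ covers $C$ via $x=t^m$, $y=zt^{(bm-1)/d}$. So it suffices to show that $Y$ is supersingular. Let $Q$ be a common power of $q$ and $p^{2h}$, and let $\psi$ be the canonical additive character of $\mathbb F_Q$. The curve $Y$ has one point at infinity, so
$$\#Y(\mathbb F_Q)=1+\sum_{a\in\mathbb F_q}\sum_{z\in\mathbb F_Q}\psi(az^d)=Q+1+\sum_{a\in\mathbb F_q^*}\ \sum_{\chi^d=1,\ \chi\ne1}\bar\chi(a)G(\chi),$$
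where $G(\chi)$ is the Gauss sum. The same formula holds over every finite extension. By the Hasse–Davenport relation, the Frobenius eigenvalues are the numbers $-\bar\chi(a)G(\chi)$. Since $d\mid p^h+1$, Stickelberger's evaluation gives $G(\chi)=\pm\sqrt Q$ [BEW, §11.6]. Hence $Y$ is supersingular. ∎

We use the lemma in the following form. From now on $\ell,r,s$ denote primes.

**Corollary 2.** *Suppose that $2g=n(d-1)$, with $d>1$ odd and $p\nmid nd$. Suppose that for every $r\mid d$, the order of $-p$ modulo $r$ is odd and $\operatorname{ord}_r(p)\nmid\varphi(2g)$. Then Lemma 1 gives a supersingular curve of genus $g$ over $\mathbb F_p$.*

*Proof.* The order of $-p$ modulo $r^k$ is its order modulo $r$ times a power of $r$. So the order $h$ of $-p$ modulo $d$ is odd, and $d\mid p^h+1$. For $q=p^{\varphi(2g)}$ we have $n\mid q-1$ and $\gcd(d,q-1)=1$. ∎

## 3. Notation and standard tools

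Let $X$ be large. Put $L=\log X$, $\varepsilon=10^{-3}$, $\alpha=5/16$, and
$$y=e^{L^{\varepsilon}},\quad z=e^{L^{1-2\varepsilon}},\quad V=e^{L^{1-3\varepsilon/2}},\quad x_-=e^{L^{1-\varepsilon}},\quad x_+=e^{L^{1-\varepsilon/2}}.$$
In the list $L,y,z,V,x_-,x_+,X$, each term is eventually smaller than any fixed positive power of the next.

We use the theorems of Mertens, Chebotarev and Siegel–Walfisz, and the following three results.

**(S) The fundamental lemma of the sieve** [IK, Lemma 6.3]. There is an absolute $\theta\in(0,1/10)$ with the following property. Let $\Pi$ be a set of primes at most $x^\theta$. Let $\mathcal A$ be a finite set with subsets $\mathcal A_s$ for $s\in\Pi$. For squarefree $e$ composed of primes of $\Pi$, write
$$\Big|\bigcap_{s\mid e}\mathcal A_s\Big|=Y\prod_{s\mid e}\gamma(s)+R_e,\qquad Y>0,\quad 0\le\gamma(s)\le\min(3/s,\,3/5).$$
Put $M=Y\prod_{s\in\Pi}(1-\gamma(s))$. Then the number of elements of $\mathcal A$ lying in no $\mathcal A_s$ differs from $M$ by at most $M/2+\sum_{e\le x^{1/10}}|R_e|$.

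**(BV) The Bombieri–Vinogradov theorem** [IK, Theorem 17.1]. Put
$$E(w;m)=\max_{2\le w'\le w}\ \max_{(b,m)=1}\Big|\pi(w';m,b)-\frac{\operatorname{Li}(w')}{\varphi(m)}\Big|.$$
Then $\sum_{m\le w^{2/5}}\tau(m)E(w;m)\ll_A w(\log w)^{-A}$ for every $A$. The divisor weight $\tau(m)$ is inserted using Cauchy–Schwarz and the trivial bound $E(w;m)\ll w/m$.

**(K) The Kubilius model** [E, Chapter 3], [T]. Choose an integer $g\le X$ uniformly, and consider the set of its prime factors up to $Z$. Compare it with the random set containing each prime $\ell\le Z$ independently with probability $1/\ell$. The total variation distance is $O(e^{-\log X/\log Z}+X^{-1/2})$. For $Z=x_+$ this is $O(1/L)$.

A *scale* is a power of two $x\in[x_-,x_+]$. Let $\mathcal R(x)$ be the set of integers in $(x,2x]$ with no prime factor at most $x^\theta$. Let $\mathcal V$ be the set of positive integers $v\le V$ with no prime factor at most $y$. For a scale $x$ put
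$$\rho=\rho(x)=\frac1{\log x}\Big(\frac{\log x}{\log y}\Big)^{\alpha}.$$
Then
$$\rho\ge L^{\alpha-1-\alpha\varepsilon}\ge L^{-0.688}.\tag{1}$$

## 4. A theorem on divisors

**Proposition 3.** *Let $c\le L$ be a positive integer with at most two distinct prime factors. Let $\mathcal P$ be a set of primes in $(y,X]$, and let $S$ be the set of positive integers with all prime factors in $\mathcal P$. Assume:*

**(H1)** *For $y\le w\le X$,*
$$\sum_{r\in\mathcal P,\ r\le w}\frac1r=\alpha\log\frac{\log w}{\log y}+O(1).$$

**(H2)** *There is $\mathcal V_0\subset\mathcal V$ with $\sum_{v\in\mathcal V_0}1/v\ll1/L$ such that, for all $v\in\mathcal V\setminus\mathcal V_0$ and all scales $x$,*
$$\#\{t\in\mathcal R(x):cvt+1\in S\}\gg\rho\,\frac x{\log x}.$$

*Then all but $O(XL^{-\eta})$ integers $g\le X$ have a divisor $u$, with no prime factor at most $y$, such that $cu+1\in S$ and $cu+1\le X$. Here $\eta>0$ and the implied constant depend only on the constants in (H1) and (H2).*

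*Proof.* We find $u$ in the form $vt$. The prime factors of $g$ in $(y,z]$ supply many choices of $v$. The larger prime factors then supply many independent chances to find $t$.

**Step 1: upper bounds.** For $h\neq0$ put
$$F(h)=1+\sum_{s\mid h,\ s\le L}\frac{\log s}s.$$
We claim that for distinct $v_1,v_2\in\mathcal V$ and every scale $x$,
$$\#\{t\in\mathcal R(x):cv_1t+1\in S\}\ll\rho\frac x{\log x},\tag2$$
$$\#\{t\in\mathcal R(x):cv_1t+1,\ cv_2t+1\in S\}\ll\rho^2\frac x{\log x}F(v_1-v_2).\tag3$$

To prove (3), sieve $(x,2x]$ by the primes $s\le x^\theta$ not dividing $6cv_1v_2$. The omitted primes have bounded reciprocal sum. We remove the class $0$ modulo each $s$. If $s\notin\mathcal P$, we also remove the classes $-1/(cv_1)$ and $-1/(cv_2)$, which are distinct unless $s\mid v_1-v_2$. We have $|R_e|\le e$, so the remainders in (S) total at most $x^{1/5}$. By (H1),
$$\sum_{s\le x^\theta,\ s\notin\mathcal P}\frac1s=\log\frac1\rho+O(1).$$
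So (S) bounds the left side of (3) by
$$\ll\rho^2\frac{x}{\log x}\exp\Big(\sum_{s\mid v_1-v_2}\frac1s\Big).$$
If $0<|h|\le X$, the primes $s>L$ dividing $h$ have bounded reciprocal sum. Hence
$$\exp\Big(\sum_{s\mid h}\frac1s\Big)\ll\prod_{s\mid h,\ s\le L}\Big(1+\frac1s\Big)\le1+\sum_{s\mid h,\ s\le L}\frac1s\prod_{\ell<s}\Big(1+\frac1\ell\Big)\ll F(h).$$
This proves (3). The proof of (2) is the same, with one class fewer.

**Step 2: the primes up to $z$.** By (K), we may work in the model where each prime $\ell\le x_+$ is selected independently with probability $1/\ell$. We seek $u$ as a product of distinct selected primes.

Let $g_0$ be the product of the selected primes in $(y,z]$, and let $\tau=\tau(g_0)$. With probability $1-O(L^{-\varepsilon^2/2})$, all of the following hold.

(a) $g_0\le V$. This follows from Markov's inequality, since $\mathbb E\log g_0\ll\log z$.

(b) $\tau\ge L^{0.69}$. The number of prime factors of $g_0$ has mean $(1-3\varepsilon)\log L+O(1)$. By Chernoff's inequality it is at least $(1-4\varepsilon)\log L$ with the stated probability, and $(1-4\varepsilon)\log2>0.69$.

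(c) No divisor of $g_0$ lies in $\mathcal V_0$. The probability of failure is at most $\sum_{v\in\mathcal V_0}1/v$.

(d) $\sum F(v_1-v_2)\ll\tau^2$, where the sum is over pairs of distinct divisors of $g_0$.

To prove (d), let $s\le L$. The proportion of pairs of divisors of $g_0$ that are congruent modulo $s$ is
$$\frac1{s-1}\sum_{\chi\bmod s}B_\chi,\qquad B_\chi=\prod_{\ell\mid g_0}\frac{1+\Re\chi(\ell)}2 .$$
Therefore the sum in (d) is $\ll\tau^2(1+\Delta)$, where
$$\Delta=\sum_{s\le L}\frac{\log s}{s(s-1)}\sum_{\chi\ne\chi_0}B_\chi .$$
Since $s\le(\log y)^{1/\varepsilon}$, the Siegel–Walfisz theorem gives $\sum_{y<\ell\le z}\chi(\ell)/\ell=O(1)$ for $\chi\ne\chi_0$. Thus
$$\mathbb E B_\chi=\prod_{y<\ell\le z}\Big(1-\frac{1-\Re\chi(\ell)}{2\ell}\Big)\ll L^{-(1-3\varepsilon)/2}.$$
So $\mathbb E\Delta\ll L^{-1/3}$, and $\Delta\le1$ with probability $1-O(L^{-1/3})$.

**Step 3: many $t$ work.** Fix $g_0$ satisfying (a)–(d). Put
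$$N(t)=\#\{v\mid g_0:cvt+1\in S\}.$$
For every scale $x$ we have $\tau\rho\ge1$, by (1) and (b). By (H2), (2), (3) and (d),
$$\sum_{t\in\mathcal R(x)}N(t)\gg\tau\rho\frac x{\log x},\qquad\sum_{t\in\mathcal R(x)}N(t)^2\ll(\tau\rho)^2\frac x{\log x}.$$
Cauchy–Schwarz gives
$$\#\{t\in\mathcal R(x):N(t)>0\}\gg\frac x{\log x}.\tag4$$

**Step 4: independent trials.** Put $x_0=x_-$ and $x_{i+1}=x_i^{2/\theta}$. There are $\gg\log L$ indices $i$ with $x_i^2\le x_+$. The corresponding intervals $J_i=(x_i^\theta,x_i^2]$ are disjoint and lie above $z$.

Apply (4) to all scales $x\in[x_i,x_i^2/2]$. We obtain a set of integers $t\le x_i^2$ with $N(t)>0$, with all prime factors in $J_i$, and with $\sum1/t\gg1$. The non-squarefree ones contribute $O(x_i^{-\theta}\log x_i)=o(1)$ to this sum, so we discard them.

For each remaining $t$, the probability that $t$ equals the product of all the selected primes in $J_i$ is at least
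$$\frac1t\prod_{\ell\in J_i}\Big(1-\frac1\ell\Big)\gg\frac1t.$$
These events are disjoint for different $t$. So one of them occurs with probability at least a constant $\kappa>0$.

Given $g_0$, the trials for different $i$ are independent. The probability that all of them fail is therefore $O(L^{-\eta})$ for some $\eta>0$. If one succeeds, choose $v\mid g_0$ with $cvt+1\in S$ and put $u=vt$. Then $cu+1\le LVx_++1\le X$. ∎

## 5. Lower bounds

To verify (H2) we solve $cvt+1=kr$, with $k\in S$ small and $r$ prime. The first lemma counts the primes $r$. The second supplies the integers $k$.

**Lemma 4.** *Fix $f\ge1$. Let $c\le L$ be even, with all its prime factors dividing $2f$. Let $d_0\equiv1\pmod c$, and suppose that $d_0$ and $(d_0-1)/c$ are prime to $2f$. Then there is $\mathcal V_0\subset\mathcal V$, with $\sum_{v\in\mathcal V_0}1/v\ll1/L$, having the following property.*

*Let $v\in\mathcal V\setminus\mathcal V_0$, let $x$ be a scale, and let $k\le x^{1/10}$ be prime to $2fv$. Then there are $\gg_f x/(k\log^2x)$ primes $r$ such that*
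$$kr\equiv d_0\pmod{2fc}\qquad\text{and}\qquad kr=cvt+1\ \text{ for some }t\in\mathcal R(x).$$

*Proof.* Let $\mathcal V_0$ consist of those $v\in\mathcal V$ for which some power of two $w\ge x_-^{1/2}$ satisfies
$$\sum_{e\le w^{1/5}}E(w;2fcve)>\frac w{cv(\log w)^3}.$$
We have $2fcv\le w^{1/5}$. So (BV) with $A=7$ gives
$$\sum_{v\in\mathcal V_0}\frac1v\le c\sum_w\frac{(\log w)^3}w\sum_{m\le w^{2/5}}\tau(m)E(w;m)\ll\frac{L}{(\log x_-)^3}\ll\frac1L .$$

Now let $v\notin\mathcal V_0$, and put $a=cv$ and $m=2fa$. Note that $\gcd(v,2fc)=1$. Let $\mathcal A$ be the set of primes $r$ in $I=\big((ax+1)/k,\,(2ax+1)/k\big]$ with
$$kr\equiv d_0\pmod{2fc},\qquad kr\equiv1\pmod v.$$
These congruences define one reduced class modulo $m$. For $r\in\mathcal A$, the number $t=(kr-1)/a$ is an integer in $(x,2x]$ prime to $2fk$.

We sieve $t$ by the primes $s\le x^\theta$ not dividing $2fk$. For squarefree $e$ prime to $2fk$, the condition $e\mid t$ means $kr\equiv1\pmod{ve}$. It places $r$ in one reduced class modulo $me$. So (S) applies with
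$$Y=\frac1{\varphi(m)}\int_I\frac{d\xi}{\log \xi}\gg_f\frac x{k\log x},\qquad\gamma(s)=\frac{\varphi(m)}{\varphi(ms)}\le\frac1{s-1}.$$
The main term is $\gg_f x/(k\log^2x)$.

Choose a power of two $w\in[3ax/k,6ax/k)$. Then $w\ge x^{9/10}$, so $w^{1/5}\ge x^{1/10}$. Since $v\notin\mathcal V_0$, the remainders total at most
$$2\sum_{e\le w^{1/5}}E(w;me)\ll \frac{x}{k\log^3x}.$$
This is negligible compared with the main term. ∎

The primes $r$ in Lemma 4 lie in $(x^{9/10},X]$. In particular $r$ is the largest prime factor of $kr$. So for fixed $v$ and $x$, different pairs $(k,r)$ give different $t$.

**Lemma 5.** *Suppose that $\mathcal P$ satisfies (H1) and contains no prime congruent to $1$ modulo $8$. Let $v\in\mathcal V$, let $x$ be a scale, and let $\sigma=\pm1$. Then*
$$\sum_{\substack{k\in S,\ k\le x^{1/10}\\ (k,v)=1,\ k\equiv\sigma\ (\mathrm{mod}\ 4)}}\frac1k\gg\rho\log x.$$

*Proof.* Let $\mathcal Q=\{r\in\mathcal P:r\le x^{1/100},\ r\nmid v\}$. We have $\sum_{r\mid v}1/r=o(1)$, so (H1) gives
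$$Z:=\prod_{r\in\mathcal Q}(1+1/r)\asymp\rho\log x.$$
Give each squarefree product $k$ of primes of $\mathcal Q$ the probability $1/(kZ)$. Then
$$\mathbb E\log k=\sum_{r\in\mathcal Q}\frac{\log r}{r+1}\le\frac{\log x}{100}+O(1).$$
So $k>x^{1/10}$ with probability at most $1/10+o(1)$.

The primes congruent to $5$ modulo $8$ have density $1/4<\alpha$. Hence (H1) shows that the sum of $1/r$ over $r\in\mathcal Q$ with $r\equiv3\pmod4$ tends to infinity. For the nontrivial character $\chi_4$ modulo $4$, it follows that
$$\mathbb E\chi_4(k)=\prod_{r\in\mathcal Q,\ r\equiv3\ (4)}\frac{r-1}{r+1}=o(1).$$
So $k\equiv\sigma\pmod 4$ with probability $1/2+o(1)$. The sum in the lemma is therefore at least $(2/5-o(1))Z$. ∎

## 6. Multiplicative orders

We now show that the last hypothesis of Corollary 2 almost always holds when $d$ has no small prime factor.

**Lemma 6.** *Let $1\le c\le L$ be an integer. Let $p$ be a prime outside $(y,X]$ such that*
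$$\sum_{y<r\le X,\ \operatorname{ord}_r(p)\le y^{1/3}}\frac1r\le y^{-1/6}.\tag{H3}$$
*Then all but $O(X/L)$ integers $g\le X$ have the following property. If $u\mid g$, and $d=cu+1\le X$ has no prime factor at most $y$, then $\operatorname{ord}_r(p)\nmid\varphi(2g)$ for every $r\mid d$. The implied constant is absolute.*

*Proof.* We consider only those $u$ for which $d=cu+1\le X$ has no prime factor at most $y$. We may discard any set of $u$ with reciprocal sum $O(1/L)$, since only $O(X/L)$ integers $g\le X$ have a divisor in it. Put $T=L^{10}$. We repeatedly use the trivial bound $\sum_{r\le X,\ r\equiv1\,(e)}1/r\ll L/e$.

**Step 1.** Call $r\in(y,X]$ *poor* if $\operatorname{ord}_r(p)$ has no prime factor above $T$. Apply Rankin's trick with $\lambda=1/\log T$. The sum of $1/e$ over all $e>y^{1/3}$ with no prime factor above $T$ is at most
$$y^{-\lambda/3}\prod_{s\le T}(1-s^{\lambda-1})^{-1}\ll y^{-\lambda/3}(\log T)^3\ll L^{-4}.$$
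Since $\operatorname{ord}_r(p)\mid r-1$, this and (H3) give $\sum_{r\text{ poor}}1/r\ll L^{-3}$. As $1/u\le2c/d$, the $u$ for which $d$ has a poor prime factor have reciprocal sum $\ll cL\cdot L^{-3}\le1/L$. We discard them.

**Step 2.** Suppose that $r\mid d$ is not poor and that $\operatorname{ord}_r(p)\mid\varphi(2g)$. Then some prime $s>T$ divides both $r-1$ and $\varphi(2g)$. Only $O(X/T)$ integers $g\le X$ are divisible by the square of a prime above $T$. So we may assume that $s\mid\ell-1$ for some $\ell\mid g$.

If $\ell\nmid u$, then $u\ell\mid g$. Given $u$, there are $O(L)$ choices of $s$, because $s\mid\varphi(cu+1)$. The number of such $g$ is therefore
$$\ll X\sum_{u\le X}\frac1u\cdot L\cdot\frac LT\ll\frac XL.$$

**Step 3.** It remains to discard the set $\mathcal B$ of $u$ for which there are primes $s>T$, $\ell\mid u$ and $r\mid cu+1$ with $\ell\equiv r\equiv1\pmod s$. By partial summation it suffices to show
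$$|\mathcal B\cap[1,U]|\ll UL^{-2}\qquad(1\le U\le X).$$

First suppose $\ell r\le UL^5$. A triple $(s,\ell,r)$ determines $u$ modulo $\ell r$. So it accounts for at most $U/(\ell r)+1\le2UL^5/(\ell r)$ values of $u$. The total is
$$\ll UL^5\sum_{s>T}(L/s)^2\ll UL^{-3}.$$

Now suppose $\ell r>UL^5$. Write $u=\ell u'$ and $d=rd'$, and write $\ell=1+si$ and $r=1+sj$. Then
$$u'd'\le2UL^{-4},\qquad\gcd(cu',d')=1,\qquad s(jd'-icu')=cu'+1-d'.\tag5$$
There are $O(UL^{-3})$ possible pairs $(u',d')$.

If $d'\ne cu'+1$, the last equation in (5) leaves $O(L)$ choices for $s$. Each choice determines $i$ modulo $d'$, and $1\le i\le U/(su')$. The total is
$$\ll L\sum_{u'd'\le2UL^{-4}}\Big(\frac U{Tu'd'}+1\Big)\ll UL^{-2}.$$

If $d'=cu'+1$, then (5) gives $d'\mid i$, so $\ell\equiv1\pmod{d'}$. There are at most $U/(u'd')\le2cU/d'^2$ choices of $\ell$. Also $d'>y$, because $d'>1$ divides $d$. The total is $O(cU/y)$, which is negligible. ∎

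## 7. Proof of Theorem A

Fix an odd prime $p$. Constants in this section may depend on $p$. Put
$$\mathcal P=\{r\in(y,X]:\ r\not\equiv1\ (\mathrm{mod}\ 8),\ \text{and $-p$ has odd order modulo }r\}.\tag6$$

**Verification of (H1).** For $r\equiv3\pmod4$, the order of $-p$ is odd exactly when $-p$ is a square modulo $r$. These primes have density $1/4$.

For $r\equiv5\pmod8$, the order is odd exactly when $-p$ is a fourth power modulo $r$. These are the primes that split completely in $\mathbb Q(i,\sqrt[4]{-p})$ but not in $\mathbb Q(\zeta_8,\sqrt[4]{-p})$. The two fields are Galois over $\mathbb Q$. They have degrees $8$ and $16$, because $T^4+p$ is Eisenstein at the primes of $\mathbb Q(\zeta_8)$ above $p$. So these primes have density $1/16$.

The total density is $5/16$, and the Mertens form of Chebotarev's theorem gives (H1).

**Verification of (H3).** A prime $r$ with $\operatorname{ord}_r(p)\le y^{1/3}$ divides $\prod_{e\le y^{1/3}}(p^e-1)$. There are $O(y^{2/3})$ such primes. So the sum in (H3) is $O(y^{-1/3})$.

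**Choice of $c$ and $d_0$.** Let $g$ be $p$-admissible, with $p^j\,\|\,g$. Put
$$c=c(g)=\begin{cases}4p^j&\text{if }p\equiv1\ (\mathrm{mod}\ 4)\text{ and }j\ge1,\\ 2p^j&\text{otherwise.}\end{cases}$$
By admissibility $c\mid2g$, and $p\nmid 2g/c$.

For odd $d>0$ let $\chi(d)$ be the Jacobi symbol $\left(\frac{-p}d\right)$. By quadratic reciprocity,
$$\chi(d)=\Big(\frac dp\Big)\ \text{ if }p\equiv3\ (\mathrm{mod}\ 4),\qquad\chi(d)=\chi_4(d)\Big(\frac dp\Big)\ \text{ if }p\equiv1\ (\mathrm{mod}\ 4).\tag7$$
Choose a positive integer $d_0$ as follows.

* If $j\ge1$, take $d_0=1+c$.
* If $j=0$ and $p\equiv3\pmod4$, then $p>3$ by admissibility. Take $d_0\equiv3\pmod4$ with $d_0\equiv4\pmod p$.
* If $j=0$ and $p\equiv1\pmod4$, take $d_0\equiv3\pmod4$ to be a quadratic nonresidue modulo $p$.

In each case the hypotheses of Lemma 4 hold with $f=p$, and $\chi(d_0)=1$ by (7).

**Verification of (H2) for $c\le L$.** Let $\mathcal V_0$ be given by Lemma 4, let $v\in\mathcal V\setminus\mathcal V_0$, and let $x$ be a scale. Take $k$ as in Lemma 5, with $k\equiv-d_0\pmod4$.

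Every prime in $\mathcal P$ has $\chi=1$, so $\chi(k)=1$. Each prime $r$ supplied by Lemma 4 satisfies $kr\equiv d_0\pmod{4p}$. Hence $r\equiv3\pmod4$ and $\chi(r)=1$. So $r\in\mathcal P$ and $kr\in S$. Summing over $k$ gives
$$\#\{t\in\mathcal R(x):cvt+1\in S\}\gg\frac x{\log^2x}\sum_k\frac1k\gg\rho\frac x{\log x},$$
uniformly in $c$.

**Conclusion.** Only $O(X/L)$ admissible $g\le X$ have $c(g)>L$. There are $O(\log L)$ remaining values of $c$. Apply Proposition 3 and Lemma 6 to each of them.

Outside a set of $O(XL^{-\eta}\log L)$ integers, every admissible $g\le X$ then has a divisor $u$, prime to $2p$, with two properties:

* $d=c(g)u+1$ lies in $S$;
* $\operatorname{ord}_r(p)\nmid\varphi(2g)$ for every $r\mid d$.

The number $n=2g/(c(g)u)$ is an integer prime to $p$, and $2g=n(d-1)$. Corollary 2 gives a supersingular curve of genus $g$ over $\mathbb F_p$. Decreasing $\eta$ absorbs the factor $\log L$. ∎

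**Remark.** Admissibility is necessary for Corollary 2 to apply, because its hypotheses force $\chi(d)=1$. If $p=3$, then (7) gives $3\mid d-1$, so $3\mid g$. If $p\equiv1\pmod4$ and $p\mid g$, then $p\mid d-1$. Now (7) gives $4\mid d-1$, so $g$ is even.

## 8. Proof of Theorem B

Fix a large $X$, and let $W$ be the product of the primes up to $X$. The primes $p>2X$ are equidistributed in $(\mathbb Z/W)^*$. Give this group the uniform probability measure. The residues of $p$ modulo the different primes $r\le X$ are then independent and uniform.

Define $\mathcal P$ by (6), and take $c=2$. The events $r\in\mathcal P$ are independent. They have probability $1/2$ for $r\equiv3\pmod4$ and $1/4$ for $r\equiv5\pmod8$. We show that (H1), (H2) and (H3) hold, with absolute constants, with probability $1-O(1/L)$.

**(H1).** The expected value of the sum in (H1) is $\alpha\log(\log w/\log y)+O(1)$. Its variance is $O(1/y)$. By Kolmogorov's maximal inequality, with probability $1-O(1/y)$ the sum is within $1$ of its mean for all $w$ simultaneously.

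**(H2).** Apply Lemma 4 with $f=1$, $c=2$ and $d_0=3$. Consider the triples $(v,x,k)$ allowed there that have $k\equiv1\pmod4$. Each gives a set of $\gg x/(k\log^2x)$ primes $r\equiv3\pmod4$. This set does not depend on $p$, and it has at least $x_-^{1/2}$ elements.

By Chernoff's inequality, at least a third of the set lies in $\mathcal P$, except with probability at most $\exp(-x_-^{1/2}/18)$. There are fewer than $X$ triples. So with probability $1-O(1/L)$ this holds for all of them. When (H1) also holds, summing over $k$ with Lemma 5 gives (H2).

**(H3).** At most $y^{2/3}$ residues modulo $r$ have order at most $y^{1/3}$. So the sum in (H3) has expected value at most
$$\sum_{r>y}\frac{y^{2/3}}{r(r-1)}\ll y^{-1/3}.$$
By Markov's inequality, (H3) fails with probability $O(y^{-1/6})$.

For $g\le X$ and $p>2X$, say that $(g,p)$ *succeeds* if the hypotheses of Corollary 2 hold for some $d\le X$. This depends only on $g$ and on $p$ modulo $W$. The resulting curve is a cyclic cover of $\mathbb P^1$ branched at three points. Hence $\delta_g$ is at least the probability that $(g,p)$ succeeds.

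Suppose that $p$ satisfies (H1)–(H3). Proposition 3 and Lemma 6 show that all but $O(XL^{-\eta})$ integers $g\le X$ succeed, with $d=2u+1$ and $n=g/u$. Here $\eta\in(0,1)$ and the implied constant are absolute. Averaging over $p$ modulo $W$ gives
$$\sum_{g\le X}(1-\delta_g)\ll XL^{-\eta}+X/L\ll XL^{-\eta}.\qquad∎$$
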